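\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ed}{\E^{d}}
\newcommand{\Ze}{\mathbb{Z}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\csep}{c_{\rm sep}}
\newcommand{\cZ}{c_{\Ze}}
\newcommand{\Hsep}{H_{\rm sep}}
\newcommand{\st}{\;:\;}

\title[Contact graphs of totally separable packings]{On contact graphs of
totally separable packings in all dimensions}
\author{Claude}
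\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A packing of convex bodies in $\Ed$ is \emph{totally separable} if every two
members lie on opposite sides of a hyperplane that misses the interiors of all
members. Its \emph{contact number} is the number of touching pairs. In such a
packing, a translate of a smooth and strictly convex body can touch
exponentially many other translates. We show that, nevertheless, $n$ translates
of a smooth or strictly convex body always have fewer than $dn-n^{(d-1)/d}$
contacts.

For every smooth convex body in every dimension, we determine the largest
contact number up to an additive constant depending only on $d$, and exactly for
almost all $n$. It is the largest number of edges spanned by $n$ points of the
grid $\Ze^d$, and for almost all $n$ every extremal packing is part of a lattice
packing. The proofs combine convexity with shifting and random projections of
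subsets of the discrete cube.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We work in the Euclidean space $\Ed$, $d\geq2$, with origin $\oo$. By a
\emph{convex body} we mean a compact convex set that has interior points. It is
\emph{smooth} if no boundary point lies in two supporting hyperplanes, and
\emph{strictly convex} if no two boundary points lie in the same supporting
hyperplane. The \emph{contact graph} of a packing of convex bodies has the
members as vertices and the touching pairs as edges. The number of its edges is
the \emph{contact number} of the packing.

Following G.~Fejes T\'oth and L.~Fejes T\'oth \cite{FT73}, we call a packing
\emph{totally separable} if every two members lie on opposite sides of some
hyperplane that misses the interiors of all members. See \cite{BL24} for a
survey of such packings.

\begin{definition}
For a convex body $\K$ in $\Ed$, let $\csep(\K,n)$ be the maximum of the contact
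numbers of totally separable packings of $n$ translates of $\K$. A packing that
attains it is \emph{extremal}. Let $\cZ(n,d)$ be the maximum number of pairs at
distance one among $n$ points of $\Ze^d$.
\end{definition}

Bezdek, Szalkai and Szalkai \cite{BSS16} proved that
$\csep(\K,n)=\cZ(n,2)=\lfloor 2n-2\sqrt n\rfloor$ when $\K$ is a disk, and they
asked whether the integer lattice is also optimal for balls in $\E^3$. Their
planar theorem was extended to smooth and strictly convex domains by Bezdek,
Khan and Oliwa \cite{BKO19}. Nasz\'odi and Swanepoel \cite{NS22} then found
$\csep(\K,n)$ for every convex domain. For Euclidean balls in higher dimensions,
bounds of the form $dn-c_dn^{(d-1)/d}$ were given in \cite{BSS16} and
\cite{Be21}, with constants $c_d$ that tend to zero faster than exponentially.

Much less is known for other bodies. Let $\Hsep(\K)$, the \emph{separable
Hadwiger number}, be the largest degree that occurs in the contact graph of a
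totally separable packing of translates of $\K$. Bezdek and Nasz\'odi
\cite{BN18} showed that $\Hsep(\K)=2d$ if $d\leq4$ and $\K$ is smooth or
strictly convex. From this they deduced that
\begin{equation}\label{eq:BN}
 \csep(\K,n)\leq dn-f(\K)\,n^{(d-1)/d}\qquad
 \text{for smooth $\K$ and $d\leq 4$},
\end{equation}
where $f(\K)>0$. They asked whether $f(\K)$ can be chosen independently of $\K$,
and whether \eqref{eq:BN} holds for strictly convex bodies.

This approach breaks down in high dimensions. By \cite{NS22}, for each $d\geq8$
there is a smooth and strictly convex $\K$ with $\Hsep(\K)>2d$, and $\Hsep(\K)$
can be as large as $\Omega((3/\sqrt8)^d)$. So the degrees do not even determine
the leading term of $\csep(\K,n)$. We show that vertices of large degree have no
effect on either of the first two terms when $\K$ is smooth.

\subsection{An upper bound in every dimension}

Our first result answers both questions of \cite{BN18} affirmatively and removes
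the restriction on the dimension. Put
\[
 \gamma_d:=\frac{d}{(d!)^{1/d}},
\]
so that $\gamma_d>1$ and $\gamma_d\to e$ as $d\to\infty$.

\begin{theorem}\label{thm:bound}
Let $\PP$ be a totally separable packing of $n$ convex bodies in $\Ed$. Suppose
that either
\begin{enumerate}[(a)]
\item\label{item:smooth} all members of $\PP$ are smooth (they need not be
congruent), or
\item\label{item:strict} the members of $\PP$ are translates of a strictly
convex body.
\end{enumerate}
Then the contact number of $\PP$ is at most $dn-\gamma_d\,n^{(d-1)/d}$.
\end{theorem}

In particular, the average degree of the contact graph is less than $2d$. In
case (\ref{item:smooth}) the constant $\gamma_d$ is best possible; see
Section~\ref{sec:remarks}.

\subsection{Maximum separable contact numbers and extremal packings}

For translates of a smooth body we can say much more. Write
$\K_\oo:=\frac12(\K-\K)$, and let $\|\cdot\|$ be the norm with unit ball
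$\K_\oo$.

\begin{definition}
An \emph{Auerbach basis} of $\K_\oo$ is a basis $\bb_1,\ldots,\bb_d$ of unit
vectors whose dual basis consists of functionals of norm one. For such a basis,
any translate of $2\Ze\bb_1+\cdots+2\Ze\bb_d$ is called an \emph{Auerbach
lattice} of $\K$.
\end{definition}

Auerbach bases exist: take unit vectors of maximal determinant. Translating $\K$
by the points of an Auerbach lattice gives a totally separable packing in which
neighboring lattice points correspond to touching members. Hence
\begin{equation}\label{eq:lower}
 \csep(\K,n)\geq\cZ(n,d).
\end{equation}
Our main result says that this construction is essentially the only optimal one.

\begin{theorem}\label{thm:main}
For every $d\geq2$ there are a constant $C_d$ and a set $\mathcal E_d$ of
positive integers such that the following hold for every smooth convex body $\K$
in $\Ed$ and every $n\geq C_d$.
\begin{enumerate}[(a)]
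\item\label{item:number}
$\cZ(n,d)\leq\csep(\K,n)\leq
\min\left\{\cZ(n,d)+C_d,\ dn-dn^{(d-1)/d}\right\}$.
\item\label{item:crystal}
In every extremal packing of $n$ translates of $\K$, all but at most $C_d$ of
the translation vectors belong to one Auerbach lattice of $\K$.
\item\label{item:exact}
If $n\notin\mathcal E_d$, then
\[
 \csep(\K,n)=\cZ(n,d),
\]
and all translation vectors of an extremal packing belong to one Auerbach
lattice of $\K$.
\end{enumerate}
The set $\mathcal E_d$ has at most $C_dx^{(d-1)/d}$ elements in $[1,x]$ for
every $x\geq1$, and it contains no $d$-th power that is at least $C_d$.
\end{theorem}

For example, $\csep(\K,t^d)=dt^d-dt^{d-1}$ for every smooth $\K$ once $t$ is
large in terms of $d$. We do not prove that $\csep(\K,n)=\cZ(n,d)$ for
\emph{all} $n$.

\subsection{Organization of the paper}

In Section~\ref{sec:basics} we encode a totally separable packing as a subset of
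a discrete cube of Vapnik--Chervonenkis dimension at most $d$, and we collect
the combinatorial tools. Theorem~\ref{thm:bound} is proved in
Section~\ref{sec:bound}. Its starting point is the theorem of Haussler,
Littlestone and Warmuth \cite{HLW94} that such a set of $n$ points spans at most
$dn$ edges of the cube, together with Haussler's proof of it by shifting
\cite{Ha95}.

In Section~\ref{sec:cubes} we prove two refinements of that theorem. One of them
says that, when the degrees are bounded, near equality forces almost $n$ subcubes
of dimension $d$. In Section~\ref{sec:main} we show that each such subcube
determines an Auerbach basis, that one lattice contains almost all of an
extremal packing, and that the rest has bounded size. This proves
Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains examples and open
problems.

\section{Walls and shifting, fundamental properties}\label{sec:basics}

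Let $W$ be a finite set. We regard $\{0,1\}^W$ as a graph, the \emph{cube}, in
which two points are adjacent if they differ in exactly one coordinate. That
coordinate is the \emph{direction} of the edge. For $X\subseteq\{0,1\}^W$ and
$R\subseteq W$, let $X/R\subseteq\{0,1\}^{W\setminus R}$ be the image of $X$
when the coordinates in $R$ are deleted. We say that $X$ \emph{shatters}
$S\subseteq W$ if $X/(W\setminus S)=\{0,1\}^S$. The number of edges of a graph
$G$ is denoted by $e(G)$.

\subsection{Walls}

Let $\PP$ be a totally separable packing of $n$ convex bodies, with contact
graph $G$. A \emph{wall} is a hyperplane that misses the interiors of all
members and has members on both sides. Fix a finite set $W$ of walls such that
every two members are separated by a wall in $W$, and no two walls in $W$ split
$\PP$ in the same way. Label the two sides of each wall by $0$ and $1$. This
identifies $\PP$ with a set $X\subseteq\{0,1\}^W$ of $n$ points. We say that an
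edge of $G$ \emph{crosses} a wall if the wall separates its ends.

\begin{lemma}\label{lem:walls}\leavevmode
\begin{enumerate}[(a)]
\item\label{item:vc} If $X$ shatters $S$, then the walls in $S$ have linearly
independent normal vectors. In particular, $|S|\leq d$.
\item\label{item:one} If all members of $\PP$ are smooth, then every edge of $G$
crosses exactly one wall. Thus $G$ is a subgraph of the cube.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_H$ be an affine function with zero set $H$. If the normals are dependent,
then some nontrivial combination $\sum_{H\in S}c_Hg_H$ is constant. As $S$ is
shattered, all terms with $c_H\neq0$ are positive in the interior of one member
and negative in the interior of another. This contradiction proves
(\ref{item:vc}). A hyperplane that separates two touching members supports both
at a common point. By smoothness it is unique, which proves (\ref{item:one}).
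\end{proof}

Now let the members be translates of $\K$. Replacing $\K$ by $\K_\oo$, with the
same translation vectors, preserves the contact graph and total separability
(see \cite[Section~1.1]{BN18}). It also preserves smoothness and strict
convexity. So we may assume that $\K=-\K$, and we write
\[
 \PP=\{2\ve+\K\st\ve\in V\}.
\]
We use $V$ as the vertex set of $G$. Two points $\ve,\we\in V$ are adjacent if
and only if $\|\we-\ve\|=1$.

Every wall has the form $\{f=2a+1\}$, where $f$ is a linear functional of norm
one and the \emph{slab} $\{a<f<a+1\}$ contains no point of $V$. If an edge
$\ve\we$ crosses this wall and $f(\ve)<f(\we)$, then
$1\leq f(\we-\ve)\leq\|\we-\ve\|=1$. Therefore
\begin{equation}\label{eq:tight}
 f(\ve)=a,\qquad f(\we)=a+1,\qquad\text{and $f$ supports $\K$ at $\we-\ve$.}
\end{equation}

\subsection{Shifting}

Fix a linear order on $W$. If $H$ is its first element, put $X':=X/\{H\}$, and
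let $X''$ be the set of points of $X'$ that have two preimages in $X$. Define a
family of subsets of $W$ recursively by
\[
 \Delta(X):=\Delta(X')\cup\{T\cup\{H\}\st T\in\Delta(X'')\}.
\]
For $W=\emptyset$, let $\Delta(X)=\{\emptyset\}$ if $X$ is nonempty, and
$\Delta(X)=\emptyset$ otherwise. This is the family obtained by the
down-shifting of Alon \cite{Al83} and Frankl \cite{Fr83}; see Anstee, R\'onyai
and Sali \cite{ARS02}. The following properties are standard.

\begin{lemma}\label{lem:shift}\leavevmode
\begin{enumerate}[(a)]
\item\label{item:basic} We have $|\Delta(X)|=|X|$, and $\Delta(Y)\subseteq
\Delta(X)$ whenever $Y\subseteq X$. The family $\Delta(X)$ is closed under
taking subsets, and $X$ shatters each of its members.
\item\label{item:trace} For every $R\subseteq W$,
\[
 |X/R|\geq|\{S\in\Delta(X)\st S\cap R=\emptyset\}|.
\]
If $R$ is an initial segment of $W$, then the family on the right is
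$\Delta(X/R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|W|$. Part (\ref{item:basic}) follows from
$|X|=|X'|+|X''|$ and $X''\subseteq X'$. In part (\ref{item:trace}), if $H\in R$,
then $X/R=X'/(R\setminus\{H\})$, and we apply the induction hypothesis to $X'$.
If $H\notin R$, then $(X/R)'=X'/R$ and $(X/R)''\supseteq X''/R$, so
$|X/R|\geq|X'/R|+|X''/R|$. Now apply the induction hypothesis to $X'$ and $X''$.
\end{proof}

The number of edges of direction $H$ spanned by $X$ is $|X|-|X/\{H\}|$. By
Lemma~\ref{lem:shift}, this is at most the number of members of $\Delta(X)$ that
contain $H$. Summing over $H$, we recover the inequality of \cite{HLW94,Ha95}:
every subgraph $G$ of the cube with vertex set $X$ satisfies
\begin{equation}\label{eq:HLW}
 e(G)\leq\sum_{S\in\Delta(X)}|S|.
\end{equation}

\subsection{Isoperimetric inequalities}

For a family $\A$ of $d$-element sets, let $\partial\A$ be the family of their
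$(d-1)$-element subsets. Lov\'asz's form of the Kruskal--Katona theorem
\cite[Problem~13.31]{Lo79} states that if $|\A|=\binom xd$ with a real
$x\geq d$, then $|\partial\A|\geq\binom{x}{d-1}$. Since
$\binom x{d-1}=d|\A|/(x-d+1)$ and $(x-d+1)^d\leq d!\,|\A|$, it follows that
\begin{equation}\label{eq:KK}
 |\partial\A|\geq\gamma_d\,|\A|^{(d-1)/d}.
\end{equation}

For a finite set $Y\subset\Ze^d$, let $\lambda(Y)$ be the number of
axis-parallel lines that meet $Y$. The Loomis--Whitney inequality \cite{LW49}
says that the product of the sizes of the $d$ projections of $Y$ along the axes
is at least $|Y|^{d-1}$. Hence
\begin{equation}\label{eq:LW}
 \lambda(Y)\geq d\,|Y|^{(d-1)/d}.
\end{equation}

Let $\Gamma$ be a finite subgraph of the grid $\Ze^d$ with vertex set $Y$. For
each of the $d$ directions, the edges of that direction split $Y$ into paths,
some of which may be single vertices. We call them the \emph{straight paths} of
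$\Gamma$. Their total number is $d|Y|-e(\Gamma)$, and it is at least
$\lambda(Y)$. Define
\[
 F(n):=\min\{\lambda(Y)\st Y\subset\Ze^d,\ |Y|=n\}.
\]
This function is nondecreasing and integer valued. From now on, $C$ and $c$
denote positive constants that depend only on $d$ and may change from line to
line.

\begin{lemma}\label{lem:grid}\leavevmode
\begin{enumerate}[(a)]
\item\label{item:F} $\cZ(n,d)=dn-F(n)$, and
$dn^{(d-1)/d}\leq F(n)\leq d\lceil n^{1/d}\rceil^{d-1}$.
\item\label{item:increment} If $1\leq u\leq n/2$, then
$F(n)-F(n-u)\leq C\left(u^{(d-2)/(d-1)}+u\,n^{-1/d}\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual compressions (cf.\ \cite{BoL91}). Moving the points of $Y$ on
each line of one direction to the positions $0,1,2,\ldots$ does not increase
$\lambda(Y)$. So $F(n)$ is attained by a down-set of $\Ze_{\geq0}^d$. The graph
induced by a down-set $Y$ has exactly $\lambda(Y)$ straight paths, which gives
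$\cZ(n,d)=dn-F(n)$. The bounds on $F(n)$ follow from \eqref{eq:LW} and from
considering a subset of a cube.

For (\ref{item:increment}), let $Y$ be a down-set with $m=n-u$ points and
$\lambda(Y)=F(m)$. Put $h=\lceil m/F(m)\rceil\geq cn^{1/d}$. At most
$(h-1)\lambda(Y)<m$ points of $Y$ have a coordinate less than $h-1$. Hence $Y$
contains $\{0,\ldots,h-1\}^d$. Let $g=\min\{h,\lceil u^{1/(d-1)}\rceil\}$ and
$k=\lceil u/g^{d-1}\rceil$. Adding the box
$\{0,\ldots,g-1\}^{d-1}\times\{-k,\ldots,-1\}$ to $Y$ adds at least $u$ points.
It adds at most $(d-1)g^{d-2}k\leq(d-1)(u/g+g^{d-2})$ lines, and the claim
follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

We first partition the edges of $G$ into classes $E_j$, and choose pairwise
disjoint sets $W_j\subseteq W$, so that each $E_j$ is a forest and its edges
cross only walls in $W_j$.

In case (\ref{item:smooth}), let each $W_j$ consist of one wall, and let $E_j$
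be the set of edges that cross it. By Lemma~\ref{lem:walls}(\ref{item:one}), the
sets $E_j$ are matchings that partition the edges.

In case (\ref{item:strict}), an edge may cross several walls. Let
$\pm\x_1,\pm\x_2,\ldots$ be the distinct pairs of vectors that occur as
differences of adjacent points of $V$. Let $E_j$ be the set of edges with
difference $\pm\x_j$; it is a disjoint union of paths. Let $W_j$ be the set of
walls in $W$ whose functional supports $\K$ at $\x_j$ or at $-\x_j$. The sets
$W_j$ are disjoint because $\K$ is strictly convex. By \eqref{eq:tight}, the
edges in $E_j$ cross only walls in $W_j$.

In both cases, the two ends of an edge in $E_j$ have the same image in $X/W_j$.
As $E_j$ is a forest, $|X/W_j|\leq n-|E_j|$. Lemma~\ref{lem:shift} now gives
\[
 |E_j|\leq|\{S\in\Delta(X)\st S\cap W_j\neq\emptyset\}|.
\]
A set $S$ meets at most $|S|$ of the sets $W_j$, and $|\Delta(X)|=n$. Therefore
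\begin{equation}\label{eq:deficit}
 dn-e(G)\geq\sum_{S\in\Delta(X)}(d-|S|).
\end{equation}

By Lemma~\ref{lem:walls}(\ref{item:vc}), the members of $\Delta(X)$ have at most
$d$ elements. Take new elements $z_1,\ldots,z_d$, and let $\A$ consist of the
$n$ sets
\[
 \widehat S:=S\cup\{z_1,\ldots,z_{d-|S|}\},\qquad S\in\Delta(X).
\]
Deleting an element $H\in S$ from $\widehat S$ gives the same set as deleting
the last new element from $\widehat T$, where $T=S\setminus\{H\}\in\Delta(X)$.
So every member of $\partial\A$ arises by deleting a new element from a member
of $\A$. Consequently, the right-hand side of \eqref{eq:deficit} is at least
$|\partial\A|$. By \eqref{eq:KK}, this is at least $\gamma_dn^{(d-1)/d}$. \qed

\section{Dense subgraphs of the cube}\label{sec:cubes}

In this section $G$ is a subgraph of the cube $\{0,1\}^W$, with vertex set $X$ of
size $n\geq1$. A \emph{$k$-cube of $G$} is a $k$-dimensional face of the cube
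all of whose vertices and edges belong to $G$. We denote their number by
$q_k(G)$.

\begin{proposition}\label{prop:cubes}
Let $d\geq1$. Suppose that $X$ shatters no set of size $d+1$, and that all
degrees in $G$ are at most $\delta$. Put $D=dn-e(G)$ and $\alpha=2^{1-d}$. Then
\[
 q_d(G)\geq n-Cn^{1-\alpha}D^{\alpha},
\]
where $C$ depends only on $d$ and $\delta$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $\delta$. By \eqref{eq:HLW}, and since
$\emptyset\in\Delta(X)$, we have $0<D\leq dn$. We use induction on $d$. If
$d=1$, then $q_1(G)=e(G)=n-D$. Let $d\geq2$.

We first count $2$-cubes. Form a random set $R\subseteq W$ by including each
element independently with probability $p$. Let $G_R$ be the spanning subgraph
of $G$ formed by the edges with directions in $R$. By Lemma~\ref{lem:shift}, the
expected size of $X/R$ is at least
\[
 \sum_{S\in\Delta(X)}(1-p)^{|S|}\geq n(1-p)^d
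 \geq n\left(1-dp+\binom d2p^2-\binom d3p^3\right).
\]

On the other hand, $|X/R|$ is at most the number of components of $G_R$. This
number is $n-e(G_R)+\beta$, where $\beta$ is the cycle rank of $G_R$. A
component that uses at most two directions lies in a $2$-dimensional face. It
contributes $1$ to $\beta$ if it is a $2$-cube, and $0$ otherwise. Now consider a
vertex in a component that uses at least three directions. It lies in a
connected subgraph of $G_R$ that has at most five edges and uses three
directions. As the degrees are bounded, this happens to a given vertex with
probability at most $Cp^3$. So these components have at most $Cp^3n$ edges in
expectation. Thus the expected size of $X/R$ is at most
\[
 n-p\,e(G)+p^2q_2(G)+Cp^3n.
\]
Comparing the two estimates gives $\binom d2n-q_2(G)\leq D/p+Cpn$. With
$p=\sqrt{D/(dn)}$, we obtain
\begin{equation}\label{eq:squares}
 (d-1)e(G)-2q_2(G)\leq C\sqrt{nD}.
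\end{equation}

For each direction $H$ used by $G$, define a graph $G_H$ as follows. Its
vertices are the edges of $G$ of direction $H$, and two of them are adjacent if
they are opposite edges of a $2$-cube of $G$. Then $G_H$ is a subgraph of
$\{0,1\}^{W\setminus\{H\}}$ with degrees at most $\delta$. If its vertex set
shatters $T$, then $X$ shatters $T\cup\{H\}$. So the induction hypothesis
applies to $G_H$, with $d-1$ in place of $d$.

Let $n_H$ be the number of vertices of $G_H$, and put $D_H=(d-1)n_H-e(G_H)$.
Then $\sum_Hn_H=e(G)\leq dn$, and $\sum_HD_H$ is the left-hand side of
\eqref{eq:squares}. Each $(d-1)$-cube of $G_H$ comes from a $d$-cube of $G$, and
each $d$-cube of $G$ arises for $d$ directions $H$. By the induction hypothesis
and H\"older's inequality,
\[
 d\,q_d(G)=\sum_Hq_{d-1}(G_H)
 \geq e(G)-C\sum_Hn_H^{1-2\alpha}D_H^{2\alpha}
 \geq dn-D-Cn^{1-2\alpha}(nD)^{\alpha}.
\]
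Since $D\leq d\,n^{1-\alpha}D^\alpha$, the proposition follows.
\end{proof}

The second refinement is a relative version of \eqref{eq:HLW}. Let $N$ be an
initial segment of $W$. Let $G/N$ be the simple graph on $X/N$ whose edges are
the images of the edges of $G$ with directions outside $N$. The preimage in $X$
of a point of $X/N$ is called a \emph{fiber}. Let $\nu$ be the number of fibers
that induce a disconnected subgraph of $G$.

\begin{proposition}\label{prop:relative}
With this notation,
\[
 dn-e(G)\geq\bigl(d\,|X/N|-e(G/N)\bigr)
 +\sum_{S\in\Delta(X),\ S\cap N\neq\emptyset}(d-|S|)+\nu.
\]
\end{proposition}

\begin{proof}
Suppose that $N$ is nonempty, and let $H$ be its first element. Passing from $G$
to $G/\{H\}$ identifies $|X''|$ pairs of vertices. Let $\nu_H$ be the number of
these pairs that are not edges of $G$. An edge of $G/\{H\}$ can have two
preimages only if both of its ends are in $X''$. Applying \eqref{eq:HLW} to
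$X''$, we get
\[
 e(G)-e(G/\{H\})\leq|X''|-\nu_H+\sum_{T\in\Delta(X'')}|T|
 =\sum_{S\in\Delta(X),\ H\in S}|S|-\nu_H.
\]
In this step, the number of components of the spanning subgraph formed by the
edges with directions in $N$ drops by at most $\nu_H$.

Repeat the step until all elements of $N$ are deleted. The number of these
components is at least $|X/N|+\nu$ at the start, and it is $|X/N|$ at the end.
Hence $\sum_{H\in N}\nu_H\geq\nu$, and
\[
 e(G)-e(G/N)\leq\sum_{S\in\Delta(X),\ S\cap N\neq\emptyset}|S|-\nu.
\]
Finally, by Lemma~\ref{lem:shift}, exactly $n-|X/N|$ members of $\Delta(X)$ meet
$N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\K=-\K$ be smooth, and let $\{2\ve+\K\st\ve\in V\}$ be an extremal packing
of $n$ translates. We use the notation $G$, $W$, $X$ of
Section~\ref{sec:basics}, and identify $V$ with $X$. All $o(1)$ terms refer to
$n\to\infty$ with $d$ fixed, and they are uniform in $\K$ and in the packing. By
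\eqref{eq:lower} and Lemma~\ref{lem:grid},
\begin{equation}\label{eq:D}
 D:=dn-e(G)\leq F(n)=(d+o(1))\,n^{(d-1)/d}.
\end{equation}

We will use the following observation twice. For positive numbers $r_j$ we have
$\sum_jr_j^{(d-1)/d}\geq(\sum_jr_j)/(\max_jr_j)^{1/d}$. So, by \eqref{eq:D},
\begin{equation}\label{eq:dominate}
 \sum_jr_j\geq(1-o(1))n\ \text{ and }\ d\sum_jr_j^{(d-1)/d}\leq D
 \quad\text{imply}\quad\max_jr_j\geq(1-o(1))n.
\end{equation}

\subsection{One Auerbach basis dominates}

Consider a $d$-cube $Q$ of $G$, and let $S$ be the set of walls crossed by its
edges. By Lemma~\ref{lem:walls}(\ref{item:vc}), the functionals
$f_1,\ldots,f_d$ of these walls are linearly independent. Let
$\bb_1,\ldots,\bb_d$ be the dual basis.

Every vertex of $Q$ has an edge across each wall in $S$. By \eqref{eq:tight}, it
therefore lies on the boundary of each of the $d$ slabs. So $S$ determines $Q$,
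and the vertex set of $Q$ is a translate of
$\{\sum_i\varepsilon_i\bb_i\st\varepsilon_i\in\{0,1\}\}$. In particular
$\|\bb_i\|=1$, so $\bb_1,\ldots,\bb_d$ is an Auerbach basis. We call
$\{\pm\bb_1,\ldots,\pm\bb_d\}$ the \emph{frame} of $Q$.

\begin{lemma}\label{lem:frame}
There are $(1-o(1))n$ or more $d$-cubes of $G$ that have the same frame.
\end{lemma}

\begin{proof}
The degrees in $G$ are at most $3^d-1$ by Hadwiger's theorem \cite{Had57}. So
Proposition~\ref{prop:cubes} and \eqref{eq:D} give $q_d(G)\geq(1-o(1))n$.

The frame of a $d$-cube $Q$ is determined by any $d-1$ of its walls. Indeed,
$\pm\bb_d$ are the unit vectors in the common kernel of $f_1,\ldots,f_{d-1}$,
and by smoothness $f_d$ is the only functional of norm one with $f_d(\bb_d)=1$.
Moreover, the set $S$ of walls of $Q$ belongs to $\Delta(X)$. This is because
$\Delta(Q)\subseteq\Delta(X)$, and $\Delta(Q)$ consists of $2^d$ subsets of $S$.

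For a frame $\varphi$, let $\A_\varphi$ be the family of the wall sets of the
$d$-cubes with frame $\varphi$. We have just shown that the families
$\partial\A_\varphi$ are pairwise disjoint and contained in $\Delta(X)$. Each
member of $\A_\varphi$ contains one wall from each of $d$ parallel classes. So
we may regard $\A_\varphi$ as a subset of $\Ze^d$, and \eqref{eq:LW} gives
$|\partial\A_\varphi|\geq d|\A_\varphi|^{(d-1)/d}$. By \eqref{eq:deficit},
\[
 D\geq\sum_\varphi|\partial\A_\varphi|\geq
 d\sum_\varphi|\A_\varphi|^{(d-1)/d}.
\]
Now apply \eqref{eq:dominate}.
\end{proof}

Fix the frame given by Lemma~\ref{lem:frame}, and use $f_1,\ldots,f_d$ as
coordinates. Call a vertex $\ve$ \emph{regular} if $\ve\pm\bb_i\in V$ for all
$i$. Distinct $d$-cubes with our frame have distinct lowest vertices and
distinct highest vertices. A vertex that is lowest in one of them and highest in
another is regular. So there are $(1-o(1))n$ regular vertices.

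\subsection{One lattice dominates}

An \emph{$i$-wall} is a wall in $W$ whose functional is $\pm f_i$. By
\eqref{eq:tight} and smoothness, every edge with difference $\pm\bb_i$ crosses
an $i$-wall. The slabs of two $i$-walls are disjoint, since otherwise the two
walls would split the packing in the same way. A \emph{run} is a maximal set of
$i$-walls whose slabs are given by consecutive intervals
\[
 (a,a+1),\ (a+1,a+2),\ \ldots,\ (a+t-1,a+t).
\]
If $\ve$ is regular, then for each $i$ the number $f_i(\ve)$ is the common
endpoint of two intervals of one run. The resulting $d$-tuple of runs is the
\emph{type} of $\ve$. The regular vertices of a given type lie in one translate
of $\Ze^d$.

We will apply Proposition~\ref{prop:relative} twice in the following setting.
Let $M$ be a set of walls, each of which is an $i$-wall for some $i$. Put
$N=W\setminus M$, and order $W$ so that $N$ comes first. Removing the slabs of
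the walls in $M$ from $\Ed$ leaves a family of disjoint \emph{cells}. Each cell
is a product of $d$ closed intervals, which may be single points or unbounded.
By numbering the intervals on each axis consecutively, we identify the cells
with points of $\Ze^d$. Then $X/N$ is the set of cells that meet $V$, the fibers
are the intersections of these cells with $V$, and $G/N$ is a subgraph of the
grid. The quantity $d|X/N|-e(G/N)$ is the number of straight paths of $G/N$.

\begin{lemma}\label{lem:type}
There are $(1-o(1))n$ regular vertices of the same type.
\end{lemma}

\begin{proof}
Let $M$ consist of all $i$-walls for all $i$. By
Proposition~\ref{prop:relative}, $D$ is at least the number of straight paths of
$G/N$ plus the number of disconnected fibers.

Let $\ell$ be a line parallel to $\bb_i$ that contains regular vertices of
exactly $k\geq1$ types. For $j\neq i$, the value of $f_j$ on $\ell$ is a common
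endpoint of two slabs. So every cell that meets $\ell$ is contained in $\ell$,
and these cells form one row of the grid. The $k$ types differ only in their
$i$-th runs. Hence they are separated from one another along $\ell$ by $k-1$
cells that are segments of positive length.

Such a segment contains no edge of $G$, as that edge would have difference
$\pm\bb_i$ and would cross an $i$-wall. If a straight path in our row passes
through the segment, then both endpoints of the segment belong to $V$, by
\eqref{eq:tight}. Its fiber is then disconnected. It follows that the number of
straight paths along this row, plus the number of these $k-1$ segments that have
a disconnected fiber, is at least $k$.

A segment of positive length lies on only one line. Let $V_\tau$ be the set of
regular vertices of type $\tau$. Summing over all lines $\ell$ and using
\eqref{eq:LW}, we obtain
\[
 D\geq\sum_\tau\lambda(V_\tau)\geq d\sum_\tau|V_\tau|^{(d-1)/d}.
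\]
Now apply \eqref{eq:dominate}.
\end{proof}

\subsection{The cost of leaving the lattice}

From now on, let $M$ be the union of the $d$ runs of the type given by
Lemma~\ref{lem:type}. After a translation, the $i$-th of these runs has the
intervals $(0,1),\ldots,(t_i-1,t_i)$. The cells are indexed by the points
$(k_1,\ldots,k_d)$ of the box $\prod_i\{0,\ldots,t_i\}$. The $i$-th factor of a
cell is $(-\infty,0]$ if $k_i=0$, and $[t_i,\infty)$ if $k_i=t_i$. In these two
cases we call $k_i$ \emph{extreme}. Otherwise the $i$-th factor is the point
$k_i$.

Let $Y\subseteq X/N$ be the set of cells at which $G/N$ has an edge in each of
the $d$ directions. Let $Z\subseteq X/N$ be the set of cells that contain at
least two points of $V$. Put
\[
 u:=n-|Y|,\qquad s:=|X/N|-|Y|,\qquad
 \kappa:=\sum_{S\in\Delta(X),\ S\cap N\neq\emptyset}(d-|S|)+\nu+s.
\]
Each regular vertex of the dominant type forms a cell that belongs to $Y$, so
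$u=o(n)$. Each of the $s$ cells of $X/N$ outside $Y$ is by itself a straight
path of $G/N$ in some direction. At least $\lambda(Y)$ further straight paths
meet $Y$. Thus Proposition~\ref{prop:relative} gives
\begin{equation}\label{eq:cost}
 D\geq F(n-u)+\kappa.
\end{equation}
The next lemma shows that the $u$ vertices not accounted for by $Y$ cost as much
as a separate $d$-dimensional cluster, up to a constant factor.

\begin{lemma}\label{lem:cost}
We have $|Z|\leq2d^2\kappa$ and $u\leq C\kappa^{d/(d-1)}$.
\end{lemma}

\begin{proof}
A cell with no extreme coordinate is a point, so it is not in $Z$.

Consider a cell in $Z$ with exactly one extreme coordinate $k_i$. It is a ray
parallel to $\bb_i$. Suppose that its fiber is connected. Then the fiber is an
arithmetic progression with difference $\bb_i$ and at least two terms. It does
not contain the endpoint of the ray, for otherwise its first edge would cross an
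$i$-wall that extends the run. But by \eqref{eq:tight}, an edge that leaves the
ray across an $i$-wall of $M$ must start at the endpoint of the ray. So the cell
is not in $Y$. We conclude that at most $\nu+s\leq\kappa$ cells in $Z$ have
exactly one extreme coordinate.

Every other cell in $Z$ lies in one of the $2d(d-1)$ faces of codimension two of
the box. Let $\Phi$ be such a face. Delete the coordinates in $N$ one at a time,
in their order. For $H\in N$, let $Z_H\subseteq X/N$ be the image of the set of
points that acquire two preimages when $H$ is deleted. Then
$Z=\bigcup_{H\in N}Z_H$. By the definition of $\Delta$ and
Lemma~\ref{lem:shift}(\ref{item:trace}),
\begin{equation}\label{eq:link}
 \Delta(Z_H)=\{T\subseteq M\st T\cup\{H\}\in\Delta(X)\}.
\end{equation}

A set shattered by $Z_H\cap\Phi$ contains no two parallel walls, and it contains
no wall of the two directions that are fixed on $\Phi$. So it has at most $d-2$
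elements. By Lemma~\ref{lem:shift}(\ref{item:basic}) and \eqref{eq:link},
\[
 |Z_H\cap\Phi|=|\Delta(Z_H\cap\Phi)|\leq
 |\{T\subseteq M\st|T|\leq d-2,\ T\cup\{H\}\in\Delta(X)\}|.
\]
As $H$ runs over $N$, the sets $T\cup\{H\}$ on the right are distinct, and each
contributes at least $1$ to $\kappa$. Therefore $|Z\cap\Phi|\leq\kappa$, and
$|Z|\leq(1+2d(d-1))\kappa\leq2d^2\kappa$.

Now let $\A$ be the family of $d$-element members of $\Delta(X)$ that meet $N$.
Exactly $n-|X/N|$ members of $\Delta(X)$ meet $N$, and those outside $\A$
contribute to $\kappa$. Hence
\[
 u=(n-|X/N|)+s\leq|\A|+\kappa.
\]
We have $\partial\A\subseteq\Delta(X)$, so at most $\kappa$ members of
$\partial\A$ meet $N$. By \eqref{eq:link}, each of the others belongs to some
$\Delta(Z_H)$, and hence to $\Delta(Z)$. Thus
\[
 |\partial\A|\leq\kappa+|Z|\leq(2d^2+1)\kappa.
\]
By \eqref{eq:KK}, $|\A|\leq C\kappa^{d/(d-1)}$. Since $\kappa$ is a nonnegative
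integer, the bound on $u$ follows.
\end{proof}

\subsection{Completion of the proof}

By \eqref{eq:D} and \eqref{eq:cost},
\begin{equation}\label{eq:kappa}
 \kappa\leq F(n)-F(n-u).
\end{equation}
Suppose that $u\geq1$ and that $n$ is large. Since $u=o(n)$,
Lemmas~\ref{lem:cost} and~\ref{lem:grid}(\ref{item:increment}) give
$cu^{(d-1)/d}\leq C(u^{(d-2)/(d-1)}+un^{-1/d})$, that is,
\[
 c\leq C\left(u^{-1/(d(d-1))}+(u/n)^{1/d}\right).
\]
The last term is $o(1)$. So there are integers $u_0\geq1$ and $n_0\geq2u_0$,
depending only on $d$, such that $u\leq u_0$ whenever $n\geq n_0$. Increasing
$n_0$, we may also assume that
\begin{equation}\label{eq:close}
 F(n-u_0)\geq d(n-u_0)^{(d-1)/d}>dn^{(d-1)/d}-1\qquad\text{for }n\geq n_0.
\end{equation}
Let $n\geq n_0$. By Lemma~\ref{lem:grid}(\ref{item:increment}), we have
$F(n)-F(n-u_0)\leq C$. So $\kappa\leq C$ by \eqref{eq:kappa}.

We prove part (\ref{item:number}). The lower bound is \eqref{eq:lower}. By
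\eqref{eq:cost}, $D\geq F(n-u_0)\geq F(n)-C$, which means that
$\csep(\K,n)\leq\cZ(n,d)+C$. If $u=0$, then $D\geq F(n)\geq dn^{(d-1)/d}$. If
$u\geq1$, then $\kappa\geq1$ by Lemma~\ref{lem:cost}, and $D>dn^{(d-1)/d}$ by
\eqref{eq:cost} and \eqref{eq:close}.

Next we prove part (\ref{item:crystal}). A cell in $Y\setminus Z$ contains a
single point of $V$, and this point has an edge across an $i$-wall of $M$ for
every $i$. By \eqref{eq:tight}, its coordinates are integers. So all but at most
\begin{equation}\label{eq:off}
 u+|Z|\leq u+2d^2\kappa\leq C
\end{equation}
of the translation vectors $2\ve$ lie in one Auerbach lattice.

For part (\ref{item:exact}), let $\mathcal E_d$ consist of all $n<n_0$ and all
$n\geq n_0$ with $F(n-u_0)<F(n)$. If $n\notin\mathcal E_d$, then $\kappa=0$ by
\eqref{eq:kappa}, and so $u=0$ by Lemma~\ref{lem:cost}. Then $D=F(n)$ by
\eqref{eq:D} and \eqref{eq:cost}, and by \eqref{eq:off} there are no exceptional
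translation vectors.

Since $F$ is nondecreasing and integer valued, the number of elements of
$\mathcal E_d$ up to an integer $x$ is at most
\[
 n_0+\sum_{n_0\leq n\leq x}\bigl(F(n)-F(n-u_0)\bigr)\leq n_0+u_0F(x)
 \leq Cx^{(d-1)/d}.
\]
Finally, if $n=t^d\geq n_0$, then $F(n)=dt^{d-1}$ by
Lemma~\ref{lem:grid}(\ref{item:F}). By \eqref{eq:close}, $F(n-u_0)=F(n)$, so
$n\notin\mathcal E_d$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Remarks}\label{sec:remarks}

Theorem~\ref{thm:bound} fails for general convex bodies. The tiling of space by
cubes gives $\csep(\K,n)=(\frac12(3^d-1)-o(1))n$ when $\K$ is a cube.

The constant $\gamma_d$ in Theorem~\ref{thm:bound}(\ref{item:smooth}) cannot be
improved. An arrangement of $m\geq d$ hyperplanes in general position has
$n=\sum_{j\leq d}\binom mj$ regions and $\sum_{j\leq d}j\binom mj$ facets.
Choose a point in the relative interior of each facet. Intersect each region
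with a large box, and take the union of all balls of a small fixed radius that
lie in the resulting polytope. This union is a smooth convex body, and it
contains the points chosen on the facets of the region. We obtain a totally
separable packing with a contact on every facet. Its contact number is at least
\[
 dn-\sum_{j<d}(d-j)\binom mj=dn-(\gamma_d+o(1))\,n^{(d-1)/d}
 \qquad(m\to\infty).
\]
So the larger constant $d$ in Theorem~\ref{thm:main} does depend on the members
being translates. In the proof, this enters through the fact that $d-1$ walls of
a $d$-cube determine the direction of the last one.

Two questions remain open. The first is whether $\csep(\K,n)=\cZ(n,d)$ for every
smooth $\K$ and every $n$. Our proof reduces the possible excess to a bounded
number of translates outside the lattice, but it does not find the optimal
arrangement of these translates. The second is whether Theorem~\ref{thm:main}
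holds for strictly convex bodies that are not smooth. An edge may then cross
several walls, so the contact graph need not be a subgraph of the cube
$\{0,1\}^W$, and Proposition~\ref{prop:cubes} does not apply. For these bodies,
Theorem~\ref{thm:bound} and \eqref{eq:lower} show that
$(dn-\csep(\K,n))/n^{(d-1)/d}$ lies between $\gamma_d$ and $d+o(1)$.

\end{document}
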